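\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[mathscr]{euscript}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bp}{{\bm p}}
\newcommand{\bd}{{\bm d}}
\newcommand{\bx}{{\bm x}}
\newcommand{\bM}{{\bm M}}
\newcommand{\bD}{{\bm D}}
\newcommand{\vv}{\boldsymbol{\mathfrak v}}
\newcommand{\KK}{\boldsymbol{\mathfrak K}}
\newcommand{\fS}{\mathfrak S}
\newcommand{\fD}{\mathfrak D}
\newcommand{\cI}{\mathcal I}
\newcommand{\cN}{\mathcal N}
\newcommand{\cW}{\mathcal W}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

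\title{\large\bf EDGE STATES AND EDGE RESONANCES IN SQUARE LATTICE MEDIA,\\ UNIFORMLY IN THE DEFORMATION}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent A domain wall in a time-reversal breaking perturbation of a square lattice medium guides waves along a rational edge. Chaban, Marzuola and Weinstein constructed approximate edge states of this kind in two separate scalings, one for a quadratic band degeneracy and one for the Dirac points into which it splits under deformation. We prove that a single matrix Schr\"odinger operator approximates the edge Hamiltonian in the norm resolvent sense throughout the transition. The error is $O(\sqrt{\epsilon+\mu})$ relative to the size of the gap, where $\epsilon$ is the deformation and $\mu$ the strength of the perturbation. No relation between $\epsilon$, $\mu$ and the width of the wall is required. Under the spectral no-fold condition, the approximate states become true edge states, there are no others, and the spectral flow is $\pm2$. When that condition fails through transversal band crossings, they become resonances. For slowly varying analytic walls the resonance widths are exponentially small. For walls of fixed width we prove a Fermi golden rule, and give examples in which none of the approximate states is a true edge state.
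\end{abstract}

\section{Introduction}

The junction of two periodic media can carry waves which propagate along it and decay away from it. When time-reversal symmetry is broken, these \emph{edge states} may travel in one direction only. This was proposed for photonic crystals by Haldane and Raghu \cite{HR} and observed in a square lattice by Wang et al.\ \cite{Wang}.

We study the model of Chaban, Marzuola and Weinstein \cite{CMW}:
\begin{equation}\label{eq:model}
H_{\rm edge}=-\nabla\cdot G\nabla+V(\bx)+\mu\,\nabla\cdot\chi(\KK_2\cdot\bx)A(\bx)\sigma_2\nabla .
\end{equation}
The functions $V$ and $A$ have the symmetries of the square lattice. The matrix $G=(T^{\mathsf T}T)^{-1}$ records a linear deformation $T$, the vector $\KK_2$ is normal to a rational edge, and the domain wall $\chi$ passes from $-1$ to $+1$. For $G=I$ and $\mu=0$, two bands touch quadratically \cite{KMOW}. A generic small deformation splits this touching into two Dirac points \cite{CW}.

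Take a wall of width $\delta^{-1}$. For $G=I$ and $\mu=\delta^2$, \cite[Theorem 6.1]{CMW} produces approximate edge states from the bound states of a matrix Schr\"odinger operator. For fixed $G\ne I$ and $\mu$ proportional to $\delta$, \cite[Theorem 6.5]{CMW} does the same with two Dirac operators. Two questions remain. The first is whether these approximate states correspond to true spectrum; strategies are outlined in \cite[Section 6.4]{CMW} under a \emph{spectral no-fold condition}. The second, posed in \cite[Section 9]{CMW}, is how to pass from one scaling to the other while keeping the topological information. We answer both, and we also treat media which violate the no-fold condition.

\subsection{Summary of results}

Put $\epsilon=|G-I|$ and $\rho=\sqrt{\epsilon+\mu}$. The hypotheses are stated in Section \ref{sec:model}.

\begin{itemize}
\item \emph{One effective Hamiltonian for all small deformations} (Theorem \ref{thm:main}). Under the no-fold condition, the spectrum of $H_{\rm edge}$ in a window of size $O(\mu)$ agrees with that of a matrix Schr\"odinger operator $\fS(\kappa)$ up to $O(\rho\mu)$, multiplicities included. The constants depend on the wall only through its total variation, so sharp and arbitrarily wide walls are both covered. The Dirac operators take over when $\mu$ is small compared with the squared distance between the Dirac points (Theorem \ref{thm:dirac}).

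\item \emph{Gap-traversing curves} (Theorem \ref{thm:flow}). Under the no-fold condition, the spectral flow of $H_{\rm edge}$ is $\pm2$, with an explicit sign, for every such wall and all small $\epsilon$ and $\mu$. The band gap hypothesis is an explicit inequality whose threshold is sharp. For a vertical edge, its sufficiency proves the conjecture in \cite[Remark 7.3]{CMW} (Proposition \ref{prop:gap}).

\item \emph{Removal of the no-fold condition} (Theorems \ref{thm:main} and \ref{thm:exp}). If further bands cross the degenerate energy transversally, the same correspondence holds with resonances in place of eigenvalues. For $\chi(s)=\tanh(\delta s)$ it holds for all $\delta>0$, and the resonances lie within $O(e^{-c/\delta})$ of the real axis.

\item \emph{Resonances cannot be replaced by eigenvalues} (Theorem \ref{thm:fgr}, Proposition \ref{prop:weak}). For a fixed wall we compute the term of order $\mu^{5/2}$ in the resonance width, and exhibit media where it is nonzero. In these media the effective operator has bound states in its gap, while $H_{\rm edge}$ has no corresponding eigenvalue.
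\end{itemize}

\subsection{Relation to earlier work}

For Dirac points of honeycomb media, true edge states were constructed by Fefferman, Lee-Thorp and Weinstein \cite{FLW}. Resolvent expansions are due to Drouot \cite{D} and Drouot and Weinstein \cite{DW}, and to Amenoagbadji and Weinstein \cite{AW} for irrational edges. All of these assume a no-fold condition and fixed Dirac points. We follow their separation into near and far quasimomenta, with error estimates in the spirit of Birman and Suslina \cite{BS}.

At a quadratic degeneracy, the closest result is that of Qiu and Zhang \cite{QZ1}. They find exactly two interface modes near the symmetric quasimomentum in a photonic crystal. Their interface is sharp and parallel to an axis, the lattice is undeformed, the no-fold condition holds, and the two bands are assumed to be opposite to fourth order. Meng \cite{Meng} constructs approximate eigenfunctions near linear and quadratic degeneracies. Spectral flows of effective operators like ours are known from \cite{Bal,QB}; we compute the one we need directly.

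The appearance of resonances when the no-fold condition fails was conjectured for honeycomb media in \cite{FLW,DW}. Qiu and Zhang \cite{QZ2} proved, for a Dirac point of a waveguide with a sharp interface, that there is a resonance or an embedded eigenvalue. We define resonances through a periodic distortion of the Fourier variable, an idea of Kameoka and Nakamura \cite{KN} related to \cite{Ger,Hun}. Resonance widths for slowly perturbed one-dimensional periodic operators are studied in \cite{KM}.

\subsection{Outline of article}

Section \ref{sec:model} states the hypotheses, and Section \ref{sec:bulk} introduces the effective Hamiltonian. Section \ref{sec:dist} sets up the complex distortion. The reduction theorems are in Section \ref{sec:red}, the spectral flow in Section \ref{sec:flow}, and the resonance widths in Section \ref{sec:width}. Section \ref{sec:open} lists what remains open. Auxiliary proofs and the examples are in Appendices \ref{apx:dist}--\ref{apx:weak}.

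\subsection{Notation and conventions}

The Pauli matrices are $\sigma_0,\dots,\sigma_3$. Inversion $\bx\mapsto-\bx$, complex conjugation and clockwise rotation by $\pi/2$ act on functions by $\mathcal P$, $\mathcal C$ and $\mathcal R$. We write $\bM=(\pi,\pi)$ and $D_s=-i\partial_s$. A hat denotes the unitary Fourier transform in $s$. Inner products are antilinear in the first argument. Constants $c,C>0$ depend only on $V$, $A$, the edge, and the number $N$ fixed below.

\section{The model and its hypotheses}\label{sec:model}

\subsection{The bulk medium}

Let $V$ and $A$ be smooth, real, $\Z^2$-periodic, and invariant under the symmetry group of the square. Put $H_V=-\Delta+V$ and $W=\nabla\cdot A\sigma_2\nabla$. The operator $W$ commutes with $\mathcal P$ and anticommutes with $\mathcal C$.

Suppose that $E_\star$ is an eigenvalue of multiplicity two of $H_V$ at quasimomentum $\bM$, with orthonormal eigenfunctions $\Phi_1$ and $\Phi_2=\mathcal{PC}\Phi_1$, where $\mathcal R\Phi_1=i\Phi_1$. Let $\mathscr R$ be the reduced resolvent at $E_\star$. We use the following result of \cite{KMOW}, recorded in \cite[Propositions A.1, A.2]{CMW}. One has $\langle\Phi_j,\nabla\Phi_l\rangle=0$, and for a suitable phase of $\Phi_1$ the matrix
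\[
Q(\bp)_{jl}=|\bp|^2\delta_{jl}-\langle 2i\bp\cdot\nabla\Phi_j,\ \mathscr R\,2i\bp\cdot\nabla\Phi_l\rangle
\]
has the form
\begin{equation}\label{eq:Q}
Q(\bp)=(1-\alpha_0)|\bp|^2\sigma_0-2\alpha_1p_1p_2\,\sigma_1-\alpha_2(p_1^2-p_2^2)\,\sigma_2,\qquad \alpha_0,\alpha_1,\alpha_2\in\R .
\end{equation}
Put $\vartheta=\langle\Phi_1,W\Phi_1\rangle$. The standing assumption, as in \cite{CMW}, is:
\begin{itemize}
\item[(A1)] $E_\star$ is as above, and $\alpha_1\alpha_2\vartheta\neq0$.
\end{itemize}

\subsection{The edge Hamiltonian}

Let $\vv_1,\vv_2$ be a positively oriented basis of $\Z^2$, with dual basis $\KK_1,\KK_2$. The edge is $\R\vv_1$. We use the coordinates $t=\KK_1\cdot\bx$ and $s=\KK_2\cdot\bx$. Fix $N\geq\max(2,|\vartheta|)$. A \emph{wall} is a real function $\chi(s)$ with
\[
\chi(\pm\infty)=\pm1,\qquad \int|d\chi|\le N .
\]
The matrix $G$ is real and symmetric, and $\mu>0$. We consider \eqref{eq:model} at parallel quasimomentum $\bM\cdot\vv_1+\kappa$. After conjugation by $e^{i(\bM+\kappa\KK_1)\cdot\bx}$, it acts on $L^2(\Sigma)$, $\Sigma=\R^2/\Z\vv_1$, as
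\[
H=H^0+\mu W_\chi,\qquad H^0=\bD\cdot G\bD+V,\qquad W_\chi=-\bD\cdot\chi A\sigma_2\bD,\qquad \bD=-i\nabla+\bM+\kappa\KK_1 .
\]
We define $H$ by its quadratic form on $H^1(\Sigma)$. For small $\epsilon$ and $\mu$ it is self-adjoint.

\subsection{Local gap, no-fold and folded cases}

Let $\beta$ be the polar angle of $\KK_2$. The local gap condition is:
\begin{itemize}
\item[(A2)] $\displaystyle\gamma^2\equiv(1-\alpha_0)^2\Big(\frac{\sin^22\beta}{\alpha_1^2}+\frac{\cos^22\beta}{\alpha_2^2}\Big)<1$.
\end{itemize}
In the scaling of \cite[Theorem 6.1]{CMW}, less is needed:
\begin{itemize}
\item[(A2$'$)] $\det Q(\KK_2)\ne0$, and the parameters satisfy $\epsilon+\kappa^2\le N\mu$.
\end{itemize}
Formula \eqref{eq:S} below shows that (A2) implies $\det Q(\KK_2)<0$. Our last assumption concerns the rest of the slice through $\bM$.
\begin{itemize}
\item[(A3)] If $q\notin2\pi\Z$ and $E_\star$ is an eigenvalue of $H_V$ at quasimomentum $\bM+q\KK_2$, then it is simple and its band has nonzero derivative in $q$.
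\end{itemize}
There are then finitely many such points $q_j$ modulo $2\pi$; call their bands $\lambda_j(q)$. If there are none, we are in the \emph{no-fold case}. Otherwise we are in the \emph{folded case}, and $E_\star$ lies inside a band of continuous spectrum. In the folded case only, we require one of the following for some $\delta>0$:
\begin{itemize}
\item[(W1)] $\int e^{\delta|s|}\,|d\chi(s)|\le N$.
\item[(W2)] $\chi(s)=\chi_0(\delta s)$, where $B(\zeta)=\int e^{-i\zeta X}d\chi_0(X)$ extends holomorphically to the double sector $|\im\zeta|<|\re\zeta|/N$ and satisfies $|B|+|B'|\le Ne^{-|\zeta|/N}$ there.
\end{itemize}
For $\chi_0=\tanh$ one has $B(\zeta)=\pi\zeta/\sinh(\pi\zeta/2)$, so (W2) holds for large $N$.

\section{Bulk bands and the effective edge Hamiltonian}\label{sec:bulk}

\subsection{The two degenerate bands}

Let $H(G,\bp)=(-i\nabla+\bM+\bp)\cdot G(-i\nabla+\bM+\bp)+V$ act on periodic functions. Let $\phi^0$ be the row $e^{-i\bM\cdot\bx}(\Phi_1,\Phi_2)$. For $(G,\bp)$ near $(I,0)$, let $P$ be the spectral projection for the two eigenvalues near $E_\star$, and set
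\[
\phi(G,\bp)=P\phi^0(\phi^{0*}P\phi^0)^{-1/2},\qquad h(G,\bp)=\phi^*H(G,\bp)\phi .
\]
Thus $\phi$ is an orthonormal frame, analytic in $(G,\bp)$ with values in every Sobolev space, and $h$ is a Hermitian $2\times2$ matrix.

The construction respects the symmetries. Since $\phi_2=\mathcal{PC}\phi_1$, the matrix $h$ has no $\sigma_3$ component. Since $\mathcal P\Phi_j=\mathcal R^2\Phi_j=-\Phi_j$, it is even in $\bp$. Since $W$ anticommutes with $\mathcal{PC}$, its matrix in the basis $e^{i(\bM+\bp)\cdot\bx}\phi_j$ is $\vartheta(G,\bp)\sigma_3$, where $\vartheta(G,\bp)$ is even in $\bp$ and $\vartheta(I,0)=\vartheta$. Second-order perturbation theory and evenness give
\begin{equation}\label{eq:h0}
h(I,\bp)=E_\star+Q(\bp)+O(|\bp|^4).
\end{equation}

The splitting of the degeneracy was established in \cite{CW}. We need it with a remainder that vanishes at both Dirac points. This is what later allows $\mu$ to be arbitrarily small compared with $\epsilon$.

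\begin{proposition}\label{prop:bulk}
{\rm (Uniform two-band expansion.)} For small $\epsilon$, the matrix $h(G,\bp)$ is scalar at exactly the points $\bp=\pm\bd$ of a fixed neighborhood of $0$, where possibly $\bd=0$. One has $|\bd|\le C\sqrt\epsilon$, and the common value is $E_D=E_\star+O(\epsilon)$. With $\omega(\bp)=|\bp-\bd|\,|\bp+\bd|$,
\begin{equation}\label{eq:rem}
|h(G,\bp)-E_D-Q(\bp)+Q(\bd)|\le C(\epsilon+|\bp|^2)\,\omega(\bp).
\end{equation}
\end{proposition}

\begin{proof}
If $\epsilon=0$, take $\bd=0$. Otherwise consider the circle $|\bp|=C_1\sqrt\epsilon$ with $C_1$ large. By \eqref{eq:h0}, the $(\sigma_1,\sigma_2)$ components of $h$ have the same winding number there as those of $Q$, namely $\pm2$. Hence they vanish at some $\bd$ inside the circle.

The function $F=h(G,\cdot)-Q$ is even, and $|\nabla^2F(\bp)|\le C(\epsilon+|\bp|^2)$. With $\bm y_\pm=(\bp\pm\bd)/2$, evenness gives
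\[
F(\bp)-F(\bd)=\frac12\int_{-1}^1\!\int_{-1}^1\nabla^2F(x_+\bm y_++x_-\bm y_-)[\bm y_+,\bm y_-]\,dx_+dx_- .
\]
This proves \eqref{eq:rem}. Identify $\bp,\bd$ with complex numbers $p,d$, and put $Z=p^2-d^2$, so that $|Z|=\omega$. The traceless part of $Q(\bp)-Q(\bd)$ is $-\alpha_1\im Z\,\sigma_1-\alpha_2\re Z\,\sigma_2$. Its norm is at least $c\,\omega$, so \eqref{eq:rem} excludes other degeneracies near $0$.
\end{proof}

By uniqueness, $E_D$ and the pair $\pm\bd$ depend continuously on $G$.

\subsection{The effective edge Hamiltonian and its gap}

From now on $\bp=\kappa\KK_1+q\KK_2$. We measure energy from the parabola
\[
E_0(\kappa)=E_D+\frac{2(1-\alpha_0)}{|\vv_1|^2}\big(\kappa^2-(\bd\cdot\vv_1)^2\big).
\]
Put $\tilde h(\bp)=h(G,\bp)-E_0(\kappa)$ and $S(\bp)=E_D+Q(\bp)-Q(\bd)-E_0(\kappa)$. The \emph{effective edge Hamiltonian} is
\begin{equation}\label{eq:eff}
\fS(\kappa)=S(\kappa\KK_1+D_s\KK_2)+\mu\vartheta\chi(s)\sigma_3\qquad\text{on }L^2(\R;\C^2).
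\end{equation}
It is self-adjoint on $H^2$ when $\det Q(\KK_2)\neq0$. Since $|\bp|^2-2\kappa^2/|\vv_1|^2=\re(e^{-2i\beta}p^2)$, we have
\begin{equation}\label{eq:S}
\begin{gathered}
S=(\bm w\cdot\bm u)\sigma_0+u_1\sigma_1+u_2\sigma_2,\\
\bm u=-(\alpha_1\im Z,\ \alpha_2\re Z),\qquad \bm w=-(1-\alpha_0)\Big(\frac{\sin2\beta}{\alpha_1},\frac{\cos2\beta}{\alpha_2}\Big),\qquad |\bm w|=\gamma .
\end{gathered}
\end{equation}

\begin{proposition}\label{prop:gap}
{\rm (Band gap.)} Assume {\rm (A2)} and put $g=|\vartheta|\sqrt{1-\gamma^2}$. For all $\kappa$, $\bd$ and $\mu$, the essential spectrum of $\fS(\kappa)$ is disjoint from $(-g\mu,g\mu)$. If instead $\gamma>1$, there is a direction of $\bd$ for which the two bands of $\fS(\bd\cdot\vv_1)$ overlap for all small $\mu$.
\end{proposition}

\begin{proof}
The essential spectrum consists of the eigenvalues of the limiting symbols $S\pm\mu\vartheta\sigma_3$. These are $\bm w\cdot\bm u\pm(|\bm u|^2+\mu^2\vartheta^2)^{1/2}$. By Cauchy--Schwarz, $\gamma|\bm u|+g\mu\le(|\bm u|^2+\mu^2\vartheta^2)^{1/2}$, which proves the first claim.

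On the line $\bp=\bd+\xi\KK_2$ we have $\bm u=\xi\bm u_0+O(\xi^2)$. The direction of $\bd$ can be chosen to make $\bm u_0$ a positive multiple of $\bm w$. If $\gamma>1$, fix a small $\xi>0$. For small $\mu$, both eigenvalues are positive at $\xi$ and both are negative at $-\xi$.
\end{proof}

For the vertical edge, (A2) reads $(1-\alpha_0)^2<\alpha_2^2$. The case $\bd=0$ of Proposition \ref{prop:gap} is thus the conjecture in \cite[Remark 7.3]{CMW}.

Under (A2), formula \eqref{eq:S} gives $|Sa|\ge c\,\omega|a|$ for $a\in\C^2$. Under (A2$'$), we have $S=q^2Q(\KK_2)+O(|q|\sqrt\mu+\mu)$ and $\omega\le C(q^2+\mu)$. In either case,
\begin{equation}\label{eq:ell}
\omega(\bp)|a|\le C\big(|S(\bp)a|+\mu|a|\big).
\end{equation}
By \eqref{eq:rem}, these inequalities also hold with $\tilde h$ in place of $S$ when $\epsilon$ and $|\bp|$ are small. Fix $r>0$ so that this is true for $|q|\le3r$ and small $\kappa$, and so that no $q_j$ lies in $[-3r,3r]$. Put $\cI=[-r,r]$.

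\section{Complex distortion and resonances}\label{sec:dist}

The Bloch transform $\psi=(2\pi)^{-1/2}\int_{-\pi}^\pi e^{iqs}\tilde\psi(q)\,dq$, with $\tilde\psi(q)$ periodic, is unitary and turns $H^0$ into $H(G,\bp)$. Let $L^2_\cI$ consist of the $a\in L^2(\R;\C^2)$ with $\hat a$ supported in $\cI$. Define the isometry
\begin{equation}\label{eq:J}
Ja=(2\pi)^{-1/2}\int_\cI e^{iqs}\phi(G,\bp)\hat a(q)\,dq,\qquad a\in L^2_\cI .
\end{equation}
Let $\cN$ be its range and $\Pi$ the orthogonal projection onto $\cN$. Then $\Pi$ commutes with $H^0$ and is bounded from $H^{-1}$ to $H^1$.

Choose a smooth, real, $2\pi$-periodic function $v$ with $|v|\le\frac14$, such that $v=0$ on $[-2r,2r]$ and $v=\frac14\sgn\lambda_j'(q_j)$ near each $q_j$. \emph{In the no-fold case take $v=0$, so that $H_\theta=H$ in all that follows.} For small real $\theta$, define a unitary operator by
\[
\widehat{U_\theta\psi}(t,\xi)=\zeta_\theta'(\xi)^{1/2}\hat\psi(t,\zeta_\theta(\xi)),\qquad \zeta_\theta(\xi)=\xi+\theta v(\xi).
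\]
Because $v$ is periodic, $U_\theta$ commutes with multiplication by periodic functions. Put $\chi_\theta=U_\theta\chi U_\theta^{-1}$ and $\bD_\theta=\bD+\theta v(D_s)\KK_2$. Then
\[
H_\theta\equiv U_\theta HU_\theta^{-1}=H^0_\theta+\mu W_\theta,\qquad H^0_\theta=\bD_\theta\cdot G\bD_\theta+V,\qquad W_\theta=-\bD_\theta\cdot A\sigma_2\chi_\theta\bD_\theta .
\]
Fix a sufficiently small constant $\tau_0>0$, and put
\begin{equation}\label{eq:tau}
\tau=\begin{cases}\tau_0&\text{in the no-fold case, or under (W2)},\\ \min(\delta,\tau_0)&\text{otherwise, under (W1)}.\end{cases}
\end{equation}

\begin{proposition}\label{prop:dist}
{\rm (The distorted operator.)} There are constants $c_1,K>0$ such that, for small $\epsilon$, $\kappa$ and $\mu$:
\begin{enumerate}
\item The map $\theta\mapsto W_\theta$ extends holomorphically to $|\theta|<2\tau$, and $\|W_\theta\|_{H^1\to H^{-1}}\le C$.
\item Let $\theta=-i\tau'$ with $0\le\tau'\le\tau$. If $|E-E_\star|\le c_1$ and $\im E\geq-c_1\tau'$, then
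\begin{equation}\label{eq:far}
\|(H^0_\theta-E)^{-1}\Pi^\perp\|_{H^{-1}\to H^1}\le\frac C{\tau'+|\im E|}.
\end{equation}
\item Let $\mathcal A=e^{-|s|}L^2(\Sigma)$ and $\theta=-i\tau$. The sets $U_\theta\mathcal A$ and $U_{\bar\theta}\mathcal A$ are well defined and dense. If $f_1,f_2\in\mathcal A$, $|E-E_\star|\le c_1$ and $\im E\geq K\mu$, then
\begin{equation}\label{eq:cont}
\langle f_1,(H-E)^{-1}f_2\rangle=\langle U_{\bar\theta}f_1,(H_\theta-E)^{-1}U_\theta f_2\rangle .
\end{equation}
\end{enumerate}
\end{proposition}

Proposition \ref{prop:dist} is proved in Appendix \ref{apx:dist}. If $\tilde\psi$ is supported in $[-2r,2r]$, then $U_\theta\psi=\psi$. By analyticity,
\begin{equation}\label{eq:inv}
\langle\psi,H_\theta\psi\rangle=\langle\psi,H\psi\rangle\qquad\text{for such $\psi$ and all }|\theta|<2\tau .
\end{equation}

A \emph{resonance} of $H$ is a pole of the meromorphic continuation of the left side of \eqref{eq:cont} from the upper half-plane. Its multiplicity is the rank of the residue, regarded as a form on $\mathcal A$. Resonances satisfy $\im E\le0$. By the spectral theorem, the real ones are exactly the eigenvalues of $H$ in the region of continuation.

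\section{Reduction to effective edge Hamiltonians}\label{sec:red}

Throughout this section $\theta=-i\tau$, and
\[
\eta=\rho+\mu/\tau,\qquad \cW=\{z\in\C:\ |\re z|,|\im z|\le N\mu\}.
\]
Note that $\eta\le C\rho$ in the no-fold case and under (W2).

\subsection{The uniform reduction}

\begin{theorem}\label{thm:main}
{\rm (Edge states and resonances, uniformly in the deformation.)} Assume {\rm (A1)}, {\rm (A3)}, and either {\rm (A2)} or {\rm (A2$'$)}. In the folded case assume {\rm (W1)} or {\rm (W2)}. There are $c_0,\kappa_0,C>0$ such that the following hold whenever $\eta\le c_0$ and $|\kappa|\le\kappa_0$.
\begin{enumerate}
\item There is an isometry $J:L^2(\R;\C^2)\to L^2(\Sigma)$ such that
\begin{equation}\label{eq:main}
\big\|\mu(H_\theta-E_0-i\mu)^{-1}-\mu J(\fS-i\mu)^{-1}J^*\big\|\le C\eta .
\end{equation}
\item Every point of $\spec(H_\theta-E_0)\cap\cW$ lies within $C\eta\mu$ of $\spec\fS$. The same is true for the essential spectra. In the no-fold case the two operators may be interchanged.
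\item Let $[z_1,z_2]\subset[-N\mu,N\mu]$ be disjoint from $\spec_{\rm ess}\fS$, with $\dist(z_j,\spec\fS)>C\eta\mu$ for $j=1,2$. In the region $z\in\cW$, $z_1<\re z<z_2$, the spectrum of $H_\theta-E_0$ is discrete and coincides, with multiplicities, with the resonances of $H-E_0$. Their number equals the number of eigenvalues of $\fS$ in $(z_1,z_2)$. In the no-fold case they are isolated eigenvalues of $H-E_0$.
\item Let $(H_\theta-E_0)\Psi=z\Psi$, with $z\in\cW$ and $\|\Psi\|=1$, and let $0<\lambda\le1$. There is an $a$ in the spectral subspace of $\fS$ for $[\re z-\lambda\mu,\re z+\lambda\mu]$ such that
\[
\|\Psi-Ja\|+\|\Psi-e^{-i\bM\cdot\bx}(a_1(s)\Phi_1+a_2(s)\Phi_2)\|\le C\eta/\lambda .
\]
\end{enumerate}
\end{theorem}

\begin{remark}
{\rm (Scalings.)} Take $G=I$, $\mu=\delta^2$, $\chi=\chi_0(\delta\,\cdot)$ and $\kappa=\delta\kappa'$. Then $\eta=O(\delta)$. After a dilation, $E_0+\fS-E_\star$ is $\delta^2$ times the operator of \cite[Theorem 6.1]{CMW}. Each discrete eigenvalue $E^{(2)}(\kappa')$ of that operator therefore yields eigenvalues or resonances $E_\star+\delta^2E^{(2)}(\kappa')+O(\delta^3)$ of the same total multiplicity. On compact subsets of its gap there are no others. The choice $\mu=\delta\sqrt{\delta^2+\epsilon}$ joins the two scalings of \cite{CMW}, and gives $\eta\le C\sqrt{\delta^2+\epsilon}$.
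\end{remark}

The proof uses two lemmas, both established in Appendix \ref{apx:lem}. The first removes the far modes.

\begin{lemma}\label{lem:comp}
Let $\mathcal V\subset\mathcal H\subset\mathcal V^*$ be a Gelfand triple, and let $\Pi$ be an orthogonal projection in $\mathcal H$ with $\|\Pi\|_{\mathcal V^*\to\mathcal V}\le C$. Let $L=L^0+\mu Y$, where $L^0$ commutes with $\Pi$ and $\|Y\|_{\mathcal V\to\mathcal V^*}\le C$. Suppose that $\Pi L\Pi$ is bounded and self-adjoint, and that $\|\mu(L^0-i\mu)^{-1}\Pi^\perp\|_{\mathcal V^*\to\mathcal V}\le\varkappa$. If $\varkappa$ is small, then $L-i\mu$ is invertible and
\[
\|\mu(L-i\mu)^{-1}-\mu(\Pi L\Pi-i\mu)^{-1}\Pi\|\le C'\varkappa .
\]
The case $\mathcal V=\mathcal H$, with $L^0$ unbounded and self-adjoint, is allowed.
\end{lemma}

The second averages the magnetic term. Define $\|a\|_*=\|(1+\omega/\mu)\hat a\|$.

\begin{lemma}\label{lem:mass}
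Let $a,b\in L^2_\cI$. Let $(G',\bp_a)$ and $(G',\bp_b)$ be near $(I,0)$, and put $q_a=\bp_a\cdot\vv_2$, $q_b=\bp_b\cdot\vv_2$. Suppose that $\|(|G-G'|+|\bp-\bp_a|)\hat a\|\le\ell\|a\|_*$, and likewise for $b$. Then
\begin{align*}
|\langle Ja,W_\chi Jb\rangle-\vartheta(G',\bp_a)\langle a,\chi\sigma_3b\rangle|&\le C\ell\,\|a\|_*\|b\|_*&&\text{if }\bp_a=\bp_b,\\
|\langle Ja,W_\chi Jb\rangle|&\le C\ell\,|q_a-q_b|^{-1}\|a\|_*\|b\|_*&&\text{if }q_a\ne q_b .
\end{align*}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\emph{Step 1: compression.} By \eqref{eq:far} and \eqref{eq:inv}, Lemma \ref{lem:comp} applies to $H_\theta-E_0$ with $\mathcal V=H^1$ and $\varkappa=C\mu/\tau$. The compression to $\cN$ is unitarily equivalent to
\[
L_1=\tilde h+\mu J^*W_\chi J\qquad\text{on }L^2_\cI .
\]
For $q\notin\cI$ we have $\omega\geq c$. By \eqref{eq:ell}, the lemma also applies to $\fS$, with $\varkappa=C\mu$. Let $L_2$ be the compression of $\fS$ to $L^2_\cI$. Extend $J$ to $L^2(\R;\C^2)$ by any isometry from $(L^2_\cI)^\perp$ into $\cN^\perp$. To prove \eqref{eq:main}, it remains to compare $L_1$ with $L_2$.

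\emph{Step 2: comparison.} Both operators are self-adjoint. Inequality \eqref{eq:ell} and its version for $\tilde h$ give
\begin{equation}\label{eq:apriori}
\|\mu(L_j\mp i\mu)^{-1}a\|_*\le C\|a\|,\qquad j=1,2 .
\end{equation}
Since $|\bp|^2\le\omega+|\bd|^2$, estimate \eqref{eq:rem} yields
\[
|\tilde h-S|\le C(\epsilon+\omega)\omega\le C\mu\rho^2(1+\omega/\mu)^2 .
\]
Also $\epsilon+|\bp|\le C\rho(1+\omega/\mu)$. So Lemma \ref{lem:mass} applies with $G'=I$, $\bp_a=\bp_b=0$ and $\ell=C\rho$. Together these bounds give
\begin{equation}\label{eq:diff}
|\langle a,(L_1-L_2)b\rangle|\le C\mu\rho\,\|a\|_*\|b\|_* .
\end{equation}
The resolvent identity and \eqref{eq:apriori} now show that $\mu(L_1-i\mu)^{-1}-\mu(L_2-i\mu)^{-1}=O(\rho)$. This proves part 1.

\emph{Step 3: spectra.} Call the two operators in \eqref{eq:main} $R$ and $R'$, and put $f(z)=\mu/(z-i\mu)$. The operator $R'$ is normal, with spectrum $f(\spec\fS)\cup\{0\}$. For $|z|\le C\mu$, $z\neq i\mu$, and $y\in\R\cup\{\infty\}$,
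\begin{equation}\label{eq:f}
|f(z)-f(y)|\geq c\min(1,|z-y|/\mu).
\end{equation}
Hence, for all $x\in[0,1]$, the operator $R'+x(R-R')-f(z)$ is invertible when $\dist(z,\spec\fS)>C\eta\mu$. The same argument in the Calkin algebra treats the essential spectra. In the no-fold case $R$ is normal too, so the roles can be exchanged. This proves part 2, for any fixed multiple of $\cW$.

For part 3, take the Riesz projection of $R'+x(R-R')$ along the image under $f$ of the boundary of $[z_1,z_2]+i[-\mu/2,\mu/2]$. It is continuous in $x$, so its rank is constant. At $x=0$ the rank is the number of eigenvalues of $\fS$ in $(z_1,z_2)$. This gives discreteness and the count.

It follows that $(H_\theta-E_0-z)^{-1}$ is meromorphic for $z_1<\re z<z_2$, $|\im z|<(K+N+1)\mu$. Thus \eqref{eq:cont} provides the continuation. By the density statement in Proposition \ref{prop:dist}, the rank of each residue equals that of the Riesz projection.

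\emph{Step 4: eigenvectors.} We have $\|(R'-f(z))\Psi\|\le C\eta$. Let $a$ be the spectral projection of $J^*\Psi$ for the stated interval. By \eqref{eq:f}, $\|\Psi-Ja\|\le C\eta/\lambda$. By \eqref{eq:ell}, $\|a\|_*\le C$. Hence the part of $\hat a$ outside $\cI$ has norm $O(\mu)$. On $\cI$ we have $\|\phi(G,\bp)-\phi^0\|\le C(\epsilon+|\bp|)$. Therefore $\|Ja-\phi^0a\|\le C\rho$, which proves part 4.
\end{proof}

\subsection{The Dirac regime}

For $\bd\neq0$, define on $L^2(\R;\C^2)$
\[
\fD^\pm(\kappa)=\nabla_\bp\tilde h(\pm\bd)\cdot(\kappa\KK_1+D_s\KK_2\mp\bd)+\mu\vartheta(G,\bd)\chi\sigma_3 .
\]
Up to a modulation, a dilation and a scalar shift, these are the Dirac operators of \cite[Theorem 6.5]{CMW}.

\begin{theorem}\label{thm:dirac}
{\rm (Dirac regime.)} Assume {\rm (A1)}--{\rm (A3)}, and {\rm (W1)} or {\rm (W2)} in the folded case. Let $\bd\ne0$ and $\eta_D=\mu/|\bd|^2+\mu/\tau$. If $\epsilon$, $|\kappa|$ and $\eta_D$ are small, parts 1--3 of Theorem \ref{thm:main} hold with $\fD^+\oplus\fD^-$ in place of $\fS$ and $\eta_D$ in place of $\eta$.
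\end{theorem}

\begin{proof}
Put $c_2=(2|\vv_1||\KK_1|)^{-1}\le\frac12$ and $\cI_\pm=\{q:|\bp\mp\bd|\le c_2|\bd|\}$. These are disjoint, possibly empty, subintervals of $\cI$. Outside their union, $\omega\geq c_2|\bd|^2$. On $\cI_\pm$, $\omega$ is comparable to $|\bd||\bp\mp\bd|$.

Letting $\bp\to\pm\bd$ in $|\tilde ha|\geq c\,\omega|a|$ shows that the free symbol of $\fD^\pm$ is bounded below by $c|\bd||\bp\mp\bd|$. So Lemma \ref{lem:comp} applies, with $\varkappa=C\eta_D$, to two compressions: that of $H_\theta-E_0$ to $JL^2_{\cI_+\cup\cI_-}$, and that of $\fD^+\oplus\fD^-$ to $L^2_{\cI_+}\oplus L^2_{\cI_-}$. Both satisfy \eqref{eq:apriori}.

On $\cI_\pm$, the Taylor remainder of $\tilde h$ is at most
\[
C|\bp\mp\bd|^2\le C\omega^2/|\bd|^2\le C\mu\eta_D(1+\omega/\mu)^2 .
\]
Apply Lemma \ref{lem:mass} with $G'=G$, base points $\pm\bd$, and $\ell=C\mu/|\bd|$. This controls the two diagonal blocks. If both intervals are nonempty, then $|\bd\cdot\vv_1|\le c_2|\bd||\vv_1|$, which forces $|\bd\cdot\vv_2|\geq c|\bd|$. The second estimate of the lemma then bounds the off-diagonal blocks of $J^*W_\chi J$ by $C\mu|\bd|^{-2}\|a\|_*\|b\|_*$.

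Thus \eqref{eq:diff} holds with $\eta_D$ in place of $\rho$. Extend $J$ isometrically into the orthogonal complement of $JL^2_{\cI_+\cup\cI_-}$, and finish as in Steps 2 and 3.
\end{proof}

Fix a small deformation with $\bd\neq0$ and take $\mu$ proportional to $\delta$. In the no-fold case, or under (W2), Theorem \ref{thm:dirac} justifies the eigenvalue expansion of \cite[Theorem 6.5]{CMW} with error $O(\delta^2)$. When $\mu\ll|\bd|^2\ll1$, Theorems \ref{thm:main} and \ref{thm:dirac} both apply. In this overlap, the spectrum of $\fS$ passes into that of the two Dirac operators.

\section{Gap-traversing edge state curves}\label{sec:flow}

The spectral flow counts eigenvalues crossing zero upward, minus those crossing downward, as $\kappa$ increases. It is invariant under norm resolvent continuous homotopies of self-adjoint Fredholm families with invertible endpoints \cite{BLP}.

\begin{theorem}\label{thm:flow}
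{\rm (Spectral flow.)} Assume {\rm (A1)} and {\rm (A2)}.
\begin{enumerate}
\item For every $\bd$, every $\mu>0$ and every wall, $\kappa\mapsto\fS(\kappa)$ has spectral flow $2\sgn(\alpha_1\alpha_2\vartheta)$ over $\R$.
\item In the no-fold case, the following holds for every wall once $\rho$ is sufficiently small. For $|\kappa|\le\kappa_0$, the operator $H-E_0(\kappa)$ has no essential spectrum in $[-g\mu/2,g\mu/2]$. It has no spectrum there if $C\rho\le|\kappa|\le\kappa_0$. Its spectral flow over $[-\kappa_0,\kappa_0]$ is $2\sgn(\alpha_1\alpha_2\vartheta)$.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Part 1.} Since $\omega\geq c\kappa^2-|\bd|^2$, inequality \eqref{eq:ell} gives
\begin{equation}\label{eq:large}
\|\fS(\kappa)a\|\geq2N\mu\|a\|\qquad\text{when }\kappa^2\geq C(|\bd|^2+\mu).
\end{equation}
Regard $\bm w$ in \eqref{eq:S} as a free parameter with $|\bm w|<1$. Deform $\bm w$ and $\bd$ to $0$, the numbers $|\alpha_1|,|\alpha_2|,\mu|\vartheta|$ to $1$, the wall linearly to $\sgn$, and $(\KK_1,\KK_2)$ to the standard basis. By Proposition \ref{prop:gap} and \eqref{eq:large}, the flow does not change.

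Conjugation by a Pauli matrix reverses two of the signs of $\alpha_1,\alpha_2,\vartheta$. Reversing all three replaces $\fS$ by $-\fS$. So we may take all three positive. After a constant diagonal conjugation, the family is
\[
\begin{pmatrix}\sgn s&Y^*\\ Y&-\sgn s\end{pmatrix},\qquad Y=-(\partial_s-\kappa)^2 .
\]
This is the bilayer graphene kink of \cite{MBM}. We find its zero modes $(f_1,f_2)$.

The operator commutes with $(f_1,f_2)(s)\mapsto(f_2,f_1)(-s)$. So we may assume $f_2(s)=\varsigma f_1(-s)$ with $\varsigma=\pm1$. The matching conditions are then $f_2(0)=\varsigma f_1(0)$ and $f_2'(0)=-\varsigma f_1'(0)$. Let $\lambda=x+iy$ satisfy $\lambda^2=\kappa^2+i$ and $x>0$, and put $\Lambda=(\lambda+\kappa)^2$. The decaying solutions on $s>0$ are spanned by $(1,-\Lambda)e^{-\lambda s}$ and its conjugate.

We have $\im\Lambda=2y(x+\kappa)\ne0$ and $|\Lambda|^{\pm1}=2x(x\pm\kappa)$. The matching conditions therefore have a nonzero solution, unique up to a factor, exactly when
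\[
0=\im\big[\lambda(\Lambda-\varsigma)(\bar\Lambda+\varsigma)\big]=y|\Lambda|(4x\kappa+2\varsigma).
\]
Since $2xy=1$ and $x^2-y^2=\kappa^2$, this means $\kappa=-\varsigma2^{-3/4}$. Hence there are two simple crossings.

To find their direction, note that $\partial_\kappa Y=[s,Y]$. For a normalized zero mode, the slope of the eigenvalue is
\[
2\re\langle f_2,[s,Y]f_1\rangle=2\re\big(\langle sf_2,Yf_1\rangle-\langle Y^*f_2,sf_1\rangle\big)=2\int|s|\,(|f_1|^2+|f_2|^2)\,ds>0 .
\]
The flow is $2$.

\emph{Part 2.} The first two claims follow from part 2 of Theorem \ref{thm:main}, Proposition \ref{prop:gap} and \eqref{eq:large}. They hold uniformly as we deform $G$ linearly to $I$, deform $\chi$ linearly to $\sgn$, and decrease $\mu$. The forms of $H-E_0$ vary continuously in the norm $H^1\to H^{-1}$, so the flow is constant along this homotopy.

At its end, $\mu^{-1}\fS(\sqrt\mu\,\kappa')$ is unitarily equivalent to a family $\fS_1(\kappa')$ independent of $\mu$. By \eqref{eq:large}, only a fixed compact range of $\kappa'$ matters. Partition it by points $\kappa'_0<\dots<\kappa'_n$. Choose the partition so that there are levels $y_i\in(-g/2,g/2)$ in the resolvent set of $\fS_1(\kappa')$ for all $\kappa'\in[\kappa'_{i-1},\kappa'_i]$. Put $y_0=y_{n+1}=0$.

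The flow is the signed sum over $i$ of the number of eigenvalues between $y_i$ and $y_{i+1}$ at $\kappa'_i$. For small $\mu$, parts 2 and 3 of Theorem \ref{thm:main} show that the same levels serve for $(H-E_0)/\mu$, with the same numbers. Part 1 concludes the proof.
\end{proof}

In the folded case, part 1 and Theorem \ref{thm:main} show that the resonances follow the eigenvalue curves of a family with spectral flow $\pm2$.

\section{Widths of the resonances}\label{sec:width}

In this section we are in the folded case, under the hypotheses of Theorem \ref{thm:main}. Again $\theta=-i\tau$.

\subsection{Slowly varying analytic walls}

\begin{theorem}\label{thm:exp}
{\rm (Exponentially small widths.)} Under {\rm (W2)}, every resonance $E$ of $H$ given by part 3 of Theorem \ref{thm:main} satisfies $-Ce^{-c/\delta}\le\im E\le0$.
\end{theorem}

\begin{proof}
Let $m$ be the bounded Fourier multiplier in $s$ with symbol
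\[
m(\xi)=\exp\frac{\dist(\xi,\cI+2\pi\Z)}{2N\delta}.
\]
The symbol is periodic, so $m$ commutes with $H^0_\theta$, $\bD_\theta$, $A$ and $\Pi$. Moreover $m\Pi=\Pi$.

By \eqref{eq:kernel} and (W2), the Fourier kernel of $\chi_\theta$ is bounded off the diagonal by $C|\xi-\xi'|^{-1}e^{-|\xi-\xi'|/(N\delta)}$. The kernel of $m\chi_\theta m^{-1}-\chi_\theta$ is therefore bounded by $C\delta^{-1}e^{-|\xi-\xi'|/(2N\delta)}$. Schur's test gives $\|mW_\theta m^{-1}\|_{H^1\to H^{-1}}\le C$.

Let $H_\theta\Psi=E\Psi$ with $\|\Psi\|=1$. Then $\Pi^\perp\Psi=-\mu(H^0_\theta-E)^{-1}\Pi^\perp W_\theta\Psi$, and \eqref{eq:far} gives
\[
\|m\Psi\|_{H^1}\le C+C(\mu/\tau)\|m\Psi\|_{H^1}.
\]
Hence $\|m\Psi\|_{H^1}\le C$. Let $\Psi'$ be the part of $\Psi$ with Bloch variable in $[-2r,2r]$. Then $\|\Psi-\Psi'\|_{H^1}\le Ce^{-r/(2N\delta)}$. By \eqref{eq:inv}, $\langle\Psi',H_\theta\Psi'\rangle$ is real. It differs from $E=\langle\Psi,H_\theta\Psi\rangle$ by at most $C\|\Psi-\Psi'\|_{H^1}$.
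\end{proof}

\subsection{Walls of fixed width}

Take $G=I$ and $\kappa=0$. Fix a wall satisfying (W1), so that $\tau$ is fixed, and let $\mu\to0$. Put
\[
\fS_1=Q(\KK_2)D_X^2+\vartheta\sgn(X)\sigma_3 .
\]
Let $\varphi_j$ be a normalized Bloch wave of $H_V$ with energy $E_\star$ and quasimomentum $\bM+q_j\KK_2$. Define row vectors $F_{j,n},\bm c_j\in\C^2$ by
\begin{equation}\label{eq:cj}
\begin{gathered}
-\int_0^1A\,\overline{\nabla\varphi_j}\cdot\sigma_2\nabla(\Phi_1,\Phi_2)\,dt=\sum_{n\in\Z}F_{j,n}e^{i(2\pi n-q_j)s},\\
\bm c_j=\sum_{n\in\Z}\frac{iF_{j,n}}{2\pi n-q_j}\int e^{i(2\pi n-q_j)s}\,d\chi(s).
\end{gathered}
\end{equation}

\begin{theorem}\label{thm:fgr}
{\rm (Fermi golden rule.)} Let $\Omega$ be a discrete eigenvalue of $\fS_1$. Then $H$ has resonances $E=E_\star+\mu\Omega+O(\mu^{3/2})$ of the same total multiplicity. Each of them satisfies
\begin{equation}\label{eq:fgr}
\im E=-\mu^{5/2}\sum_j\frac{|\bm c_j\,\mathsf a(0)|^2}{2|\lambda_j'(q_j)|}+O(\mu^{11/4})
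\end{equation}
for some normalized eigenfunction $\mathsf a$ of $\fS_1$ with eigenvalue $\Omega$.

Suppose that the $\bm c_j$ span $\C^2$. Then $\im E\le-c\mu^{5/2}$. Moreover, for every compact $\mathcal K\subset\R\setminus\spec_{\rm ess}\fS_1$ and all small $\mu$, the operator $H$ has no eigenvalue in $E_\star+\mu\mathcal K$.
\end{theorem}

\begin{proof}
Enlarge $N$ as needed. We have
\[
|\langle a,(\chi-\sgn)\sigma_3b\rangle|\le C\|a\|_\infty\|b\|_\infty\le C\sqrt\mu\,\|a\|_*\|b\|_* .
\]
So \eqref{eq:diff}, and hence Theorem \ref{thm:main}, remain true with $\chi$ replaced by $\sgn$ in $\fS$. That operator is a dilate of $\mu\fS_1$, and the first claim follows.

Let $H_\theta\Psi=E\Psi$, normalized so that $\Pi\Psi=Ja$ with $a\in L^2_\cI$ and $\|a\|=1$. By \eqref{eq:far}, $\|\Pi^\perp\Psi\|_{H^1}\le C\mu$. The $\Pi$ component of the equation and \eqref{eq:ell} give $\|a'\|\le C\sqrt\mu$. By part 4 of Theorem \ref{thm:main}, $a$ is within $O(\sqrt\mu)$ in $L^2$ of $\mu^{1/4}\mathsf a(\sqrt\mu s)$, for some normalized $\mathsf a$. The inequality $\|b\|_\infty^2\le\|b\|\|b'\|$ then gives
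\begin{equation}\label{eq:a0}
a(0)=\mu^{1/4}\mathsf a(0)+O(\mu^{1/2}).
\end{equation}

Now solve the $\Pi^\perp$ component of the equation for $\Pi^\perp\Psi$. Insert the result in the $\Pi$ component and pair with $Ja$. Since $\Pi H_\theta\Pi$ is self-adjoint and $E-E_\star=O(\mu)$,
\[
\im E=-\mu^2\im\langle Ja,W_\theta(H^0_\theta-E_\star)^{-1}\Pi^\perp W_\theta Ja\rangle+O(\mu^3).
\]
If $E_\star$ is replaced by $E_\star+iy$ with small $y>0$, this inner product is independent of real $\theta$. By \eqref{eq:far} and analyticity, it is also unchanged along $[0,-i\tau]$. Letting $y\downarrow0$, we obtain
\[
\im E=-\pi\mu^2\sum_j\frac{|\Gamma_j(q_j)|^2}{|\lambda_j'(q_j)|}+O(\mu^3),
\]
where $\Gamma_j(q)$ is the Bloch coefficient of $W_\chi Ja$ in the band $\lambda_j$, whose continuity we check next.

Away from $\xi=0$, the distribution $\int e^{i\xi s}\chi\,ds$ equals the smooth function $i\xi^{-1}\int e^{i\xi s}d\chi$. Hence, for $q$ near $q_j$,
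\[
\Gamma_j(q)=\frac1{2\pi}\int_\cI\bm c_j(q,q')\hat a(q')\,dq' .
\]
Here $\bm c_j(q,q')$ is defined like \eqref{eq:cj}, using the Bloch wave at $q$ and the frame at $q'$. It is Lipschitz, and $\bm c_j(q_j,0)=\bm c_j$. Thus $\Gamma_j(q_j)=(2\pi)^{-1/2}\bm c_ja(0)+O(\|a'\|)$. With \eqref{eq:a0}, this proves \eqref{eq:fgr}.

Finally, suppose that an eigenfunction has $\mathsf a(0)=0$. The odd extension of its restriction to either half-line is then an $H^2$ eigenfunction of $Q(\KK_2)D_X^2\pm\vartheta\sigma_3$. Since $\Omega$ is outside the spectra of these operators, $\mathsf a=0$. So $|\mathsf a(0)|\geq c$ on the unit sphere of the eigenspace. If the $\bm c_j$ span, the sum in \eqref{eq:fgr} is bounded below. An eigenvalue of $H$ in $E_\star+\mu\mathcal K$ would be a real resonance, and Theorem \ref{thm:main} would place it near some $E_\star+\mu\Omega$. This is a contradiction.
\end{proof}

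\subsection{Examples}

The next result shows that both the no-fold and the folded case occur. Subscripts denote Fourier coefficients.

\begin{proposition}\label{prop:weak}
{\rm (Weak potentials.)} Let $V=\nu V^0$, where $0<|V^0_{11}|<|V^0_{10}|$, and let $A_{10}\neq0$. Suppose that $2|\vv_1|^2$ is not a perfect square. For small $\nu>0$:
\begin{enumerate}
\item Hypotheses {\rm (A1)}--{\rm (A3)} hold, with $E_\star$ near $2\pi^2$. The no-fold case occurs if and only if the edge is parallel to a coordinate axis.
\item For the other edges, let $\chi=\sgn$ or $\chi=\tanh$. After adding to $A$ any real constant, with at most two exceptions, the vectors $\bm c_j$ span $\C^2$.
\item If $|V^0_{11}/V^0_{10}|$ is small, depending on the edge, then $\fS_1$ has eigenvalues in its gap.
\end{enumerate}
\end{proposition}

Proposition \ref{prop:weak} is proved in Appendix \ref{apx:weak}. With Theorem \ref{thm:fgr} it gives media, for instance with $\vv_1=(1,2)$, in which the effective operator has bound states and $H$ has no corresponding eigenvalue. Without the no-fold condition, therefore, ``resonance'' cannot be replaced by ``eigenvalue'' in Theorem \ref{thm:main}.

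\section{Perspective and open problems}\label{sec:open}

The operator \eqref{eq:eff} describes the edge spectrum through the whole passage from a quadratic degeneracy to two Dirac points. Whether its bound states give eigenvalues or resonances depends on the rest of the band structure. Three questions are not settled here.

First, for slowly varying analytic walls we have only an upper bound on the widths. We expect them to be nonzero generically, but have not proved it. Second, (A3) excludes a further band tangent to the level $E_\star$, which would place a threshold inside the window. Third, Theorem \ref{thm:flow} is an algebraic count. It does not assert that the edge state curves are monotone.

\appendix

\section{Proof of Proposition \ref{prop:dist}}\label{apx:dist}

In the no-fold case, parts 1 and 3 are trivial. In the folded case, take $\tau_0\le1$ with $2\tau_0\|v'\|_\infty\le1/(4N)$.

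\emph{Part 1.} It suffices to continue and bound $\chi_\theta$ on $L^2$. The operator $\mathcal S_\theta=U_\theta\sgn(s)U_\theta^{-1}$ has the principal value Fourier kernel
\[
\mathcal S_\theta(\xi,\xi')=\frac1{\pi i}\,\frac{\zeta_\theta'(\xi)^{1/2}\zeta_\theta'(\xi')^{1/2}}{\zeta_\theta(\xi)-\zeta_\theta(\xi')},
\]
which is holomorphic for $|\theta|<2\tau_0$. For $|\xi-\xi'|\le1$, it differs from $1/(\pi i(\xi-\xi'))$ by $O(1)$. For $|\xi-\xi'|>1$, it differs from $\zeta_\theta'(\xi)^{1/2}\zeta_\theta'(\xi')^{1/2}/(\pi i(\xi-\xi'))$ by $O(|\xi-\xi'|^{-2})$, because $v$ is bounded. Truncated Hilbert transforms are bounded on $L^2$. With Schur's test, it follows that $\mathcal S_\theta$ is holomorphic and uniformly bounded.

Since $\chi(s)=\frac12\int\sgn(s-y)\,d\chi(y)$ almost everywhere,
\[
\chi_\theta=\frac12\int e^{-iy\zeta_\theta(D_s)}\,\mathcal S_\theta\,e^{iy\zeta_\theta(D_s)}\,d\chi(y).
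\]
The integrand has norm at most $Ce^{|\theta||y|/2}$. This proves the claim under (W1).

Under (W2), the kernel of $\chi_\theta$ is
\begin{equation}\label{eq:kernel}
\tfrac12\,\mathcal S_\theta(\xi,\xi')\,B\big((\zeta_\theta(\xi)-\zeta_\theta(\xi'))/\delta\big).
\end{equation}
Replacing the argument of $B$ by $(\xi-\xi')/\delta$ gives the operator $\frac12\int e^{-iyD_s}\mathcal S_\theta e^{iyD_s}d\chi(y)$, which is holomorphic and bounded. The segment between the two arguments lies in the sector of (W2). The difference of the two kernels is therefore holomorphic in $\theta$ and bounded by $C\delta^{-1}e^{-c|\xi-\xi'|/\delta}$. Schur's test gives a bound independent of $\delta$.

\emph{Part 2.} The fiber of $H^0_\theta$ at $q$ is $H(G,\kappa\KK_1+\zeta_\theta(q)\KK_2)$. For $q\in\cI$ it is undistorted, and on the range of $\Pi^\perp$ its spectrum stays away from $E_\star$.

Take $q\notin\cI$ outside small neighborhoods of the $q_j$. For $G=I$ and $\kappa=\theta=0$, the point $E_\star$ is uniformly in the resolvent set. By compactness, the inverse remains bounded for nearby parameters and nearby $E$.

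Near $q_j$, the resolvent is a bounded operator plus a bounded rank-one operator divided by $\lambda-E$. Here $\lambda$ is the continuation of $\lambda_j$ in $G$, $\kappa$ and complex $q$, and it is real for real $q$. By the choice of $v$, for small $c_1$,
\[
\im\lambda(q-i\tau'v)=-\tau'v\,\partial_q\lambda+O(\tau'^2)\le-2c_1\tau' .
\]
Hence $|\lambda-E|\geq c(\tau'+|\im E|)$, which gives \eqref{eq:far}.

\emph{Part 3.} For $f\in\mathcal A$, the Taylor series of $\hat f(\xi+\theta v(\xi))$ in $\theta$ converges in $L^2$, because $\|s^nf\|\le n!\,\|e^{|s|}f\|$. So $U_\theta f$ is holomorphic in $\theta$.

For density we argue as in \cite{Hun}, taking $\hat f=e^{-n(\xi-\zeta_\theta(\xi_0))^2}e^{2\pi ilt}$ with $l\in\Z$. The kernels
\[
\sqrt{n/\pi}\;e^{-n(\zeta_\theta(\xi)-\zeta_\theta(\xi_0))^2}\zeta_\theta'(\xi)
\]
have integral one, by Cauchy's theorem, and are bounded by $C\sqrt n\,e^{-n(\xi-\xi_0)^2/2}$. They form an approximate identity. A vector orthogonal to $U_\theta\mathcal A$ therefore vanishes, and the same holds for $\bar\theta$.

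For $\theta\in[0,-i\tau]$ and $\im E>0$, part 2 and self-adjointness on $\cN$ give $\|(H^0_\theta-E)^{-1}\|_{H^{-1}\to H^1}\le C/\im E$. If $\im E\geq K\mu$ with $K$ large, a Neumann series inverts $H_\theta-E$ along this segment. The right side of \eqref{eq:cont} is thus holomorphic in $\theta$ near the segment. It equals the left side for small real $\theta$, hence also for $\theta=-i\tau$. \qed

\section{Proofs of the lemmas in Section \ref{sec:red}}\label{apx:lem}

\begin{proof}[Proof of Lemma \ref{lem:comp}]
Put $R_1=\mu(\Pi L\Pi-i\mu)^{-1}\Pi$, $R_2=\mu(L^0-i\mu)^{-1}\Pi^\perp$, $R=R_1+R_2$ and $Y'=Y-\Pi Y\Pi$. Then $L-i\mu=\mu(R^{-1}+Y')$. As maps $\mathcal V^*\to\mathcal V$, we have $\|R_1\|\le C$ and $\|R_2\|\le\varkappa$.

Since $R_1Y'R_1=0$, both $RY'R$ and $(RY')^2$ are $O(\varkappa)$. So $1+RY'$ has the bounded inverse $(1-RY')(1-(RY')^2)^{-1}$. Therefore
\[
\mu(L-i\mu)^{-1}=R-(1+RY')^{-1}RY'R=R_1+O(\varkappa).\qedhere
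\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:mass}]
Put $\bm g(G,\bp)=(-i\nabla+\bM+\bp)\phi(G,\bp)$, which is Lipschitz in $(G,\bp)$. By unitarity of the Bloch transform,
\[
\|\bD Ja-\bm g(G',\bp_a)\,a(s)\|\le C\ell\|a\|_* ,
\]
and likewise for $b$. Write $a=e^{iq_as}\tilde a$ and $b=e^{iq_bs}\tilde b$. Up to an error $C\ell\|a\|_*\|b\|_*$,
\[
\langle Ja,W_\chi Jb\rangle=\int\chi\,e^{i(q_b-q_a)s}\,\tilde a^*F\tilde b\,ds,\qquad F(s)=-\int_0^1A\,\bm g(G',\bp_a)^*\cdot\sigma_2\bm g(G',\bp_b)\,dt .
\]
The matrix $F$ is smooth and $1$-periodic. We have $\|\tilde a'\|\le C\ell\|a\|_*$, hence $\|\tilde a\|_\infty^2\le C\ell\|a\|_*^2$, and likewise for $\tilde b$. For any bounded $C^1$ matrix function $\mathcal F$, integration by parts gives
\begin{align*}
\Big|\int\chi\,\tilde a^*\mathcal F'\tilde b\,ds\Big|&\le CN\|\mathcal F\|_\infty\big(\|\tilde a\|_\infty\|\tilde b\|_\infty+\|\tilde a'\|\|\tilde b\|+\|\tilde a\|\|\tilde b'\|\big)\\
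&\le C\ell\|\mathcal F\|_\infty\|a\|_*\|b\|_* .
\end{align*}
If $\bp_a=\bp_b$, the mean of $F$ is $\vartheta(G',\bp_a)\sigma_3$, and $F$ minus its mean has a bounded primitive. If $q_a\neq q_b$, summing a geometric series shows that $e^{i(q_b-q_a)s}F$ has a primitive bounded by $C/|q_a-q_b|$.
\end{proof}

\section{Weak potentials; Proof of Proposition \ref{prop:weak}}\label{apx:weak}

Related low-contrast expansions appear in \cite{KMOW,FLW}. Write $\vv_1=(m_1,n_1)$. The hypothesis on $|\vv_1|$ excludes $m_1^2=n_1^2$, so $\cos2\beta\ne0$.

\emph{Near $\bM$.} For $\nu=0$, the eigenvalue $2\pi^2$ at $\bM$ has multiplicity four. With $\mathsf s_j=\sin\pi x_j$ and $\mathsf c_j=\cos\pi x_j$, its eigenspace is spanned by the odd functions $2\mathsf s_1\mathsf c_2$, $2\mathsf c_1\mathsf s_2$ and the even functions $2\mathsf c_1\mathsf c_2$, $2\mathsf s_1\mathsf s_2$. In this basis $V^0$ is diagonal. Its entries are $V^0_{00}-V^0_{11}$ on the odd pair and $V^0_{00}\pm2V^0_{10}+V^0_{11}$ on the even pair. By rotation symmetry, the odd pair continues to a double eigenvalue $E_\star(\nu)$ of the type required in (A1).

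Put $g_\pm=2(V^0_{11}\pm V^0_{10})\neq0$. Construct a frame for the four bands as in Section \ref{sec:bulk}. By parity, the diagonal blocks of the resulting matrix are even in $\bp$ and the off-diagonal blocks are odd. After subtracting $E_\star$, the matrix is
\begin{equation}\label{eq:four}
\begin{gathered}
\begin{pmatrix}O(|\bp|^2)&\mathcal B^*\\ \mathcal B&\nu\,{\rm diag}(g_+,g_-)+O(\nu^2+|\bp|^2)\end{pmatrix},\\
\mathcal B=-2\pi i\begin{pmatrix}p_1&p_2\\-p_2&-p_1\end{pmatrix}+O\big(|\bp|(\nu+|\bp|)\big).
\end{gathered}
\end{equation}
Its Schur complement gives $Q$ in the real basis. Comparing with \eqref{eq:Q}, we find that as $\nu\to0$
\[
|1-\alpha_0|:|\alpha_1|:|\alpha_2|\ \longrightarrow\ |V^0_{11}|:|V^0_{11}|:|V^0_{10}| .
\]
Hence $\alpha_1\alpha_2\ne0$, and $\gamma^2\to\sin^22\beta+(V^0_{11}/V^0_{10})^2\cos^22\beta<1$.

The limit of $\vartheta$ is a nonzero multiple of the integral of $A$ against the Jacobian of $(2\mathsf s_1\mathsf c_2,2\mathsf c_1\mathsf s_2)$. That Jacobian is $2\pi^2(\cos2\pi x_1+\cos2\pi x_2)$, so $\vartheta\ne0$. This proves (A1) and (A2).

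For $\bp=q\KK_2$, divide the first two rows and columns of \eqref{eq:four} by $q$. The determinant of \eqref{eq:four} is seen to be
\[
q^4\big((2\pi)^4(m_1^2-n_1^2)^2+O(\nu+|q|)\big).
\]
So there is no crossing in a punctured neighborhood of $q=0$ which is independent of $\nu$.

\emph{Away from $\bM$.} For $\nu=0$, crossings are points ${\bm k}$ of the circle $|{\bm k}|^2=2\pi^2$ with ${\bm k}\cdot\vv_1\in\bM\cdot\vv_1+2\pi\Z$. Two distinct points of this circle are congruent modulo $2\pi\Z^2$ only if both are among the corners $(\pm\pi,\pm\pi)$. So all other crossings are simple.

The slope $2{\bm k}\cdot\KK_2$ vanishes only if ${\bm k}$ is parallel to $\vv_1$. That would give $\sqrt2|\vv_1|\in\Z$, which is excluded. The crossings therefore persist for small $\nu$, no new ones appear, and (A3) holds.

For an edge parallel to an axis, only the corners occur. For any other edge, the line through a corner ${\bm m}$ in the direction $\KK_2$ meets the circle again at a point ${\bm k}_{\bm m}$ which is not a corner. This proves part 1.

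\emph{The coupling vectors.} Adding a constant $y$ to $A$ leaves $\vartheta$ unchanged, and replaces $\bm c_j$ by $\bm c_j+y\bm c_j^0$. Here $\bm c^0_j$ is \eqref{eq:cj} with $A\equiv1$.

Consider the crossing which tends to ${\bm k}_{\bm m}$ as $\nu\to0$. The four corners have distinct values of ${\bm m}\cdot\vv_1$. In the limit, the $t$-integral in \eqref{eq:cj} therefore selects the coefficient of $e^{i{\bm m}\cdot\bx}$ in $(\Phi_1,\Phi_2)$. This coefficient is multiplied by a nonzero constant times
\[
({\bm k}_{\bm m}\cdot\sigma_2{\bm m})\int e^{i\xi s}d\chi(s),\qquad \xi=({\bm m}-{\bm k}_{\bm m})\cdot\vv_2\ne0 .
\]
The first factor is nonzero because ${\bm k}_{\bm m}\ne\pm{\bm m}$. The second is nonzero for both walls.

The limiting eigenspace is spanned by $\sin\pi(x_1\pm x_2)$. So ${\bm m}=(\pi,\pi)$ and ${\bm m}=(\pi,-\pi)$ give independent vectors $\bm c^0_j$ for small $\nu$. The determinant of the corresponding two vectors $\bm c_j+y\bm c^0_j$ is then a polynomial of degree two in $y$. This proves part 2.

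\emph{Bound states.} After a constant unitary conjugation and a dilation, $\fS_1/|\vartheta|$ becomes
\[
(x\sigma_0-\sigma_2)D_X^2+\sgn(X)\sigma_3,\qquad |x|\le\frac{|1-\alpha_0|}{|\alpha_2\cos2\beta|}.
\]
For $x=0$, this operator has essential spectrum $\R\setminus(-1,1)$ and simple eigenvalues $\pm1/\sqrt2$ \cite[Supplementary Material S1]{CMW}. These eigenvalues persist for small $x$, which proves part 3. \qed

\end{document}
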